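\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\renewcommand{\labelenumi}{(\roman{enumi})}
\DeclareMathOperator{\perf}{\mathsf{Perf}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\spc}{Spc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\REnd}{REnd}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\trd}{trd}
\newcommand{\T}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\sO}{\mathscr O}
\newcommand{\sE}{\mathscr E}
\newcommand{\sH}{\mathscr H}
\newcommand{\sL}{\mathscr L}
\newcommand{\D}{\mathsf D}
\newcommand{\tri}{\vartriangle}
\newcommand{\dg}{\mathsf{dg}}
\newcommand{\lt}{\otimes^{\mathbb L}}
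\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title{Bondal--Orlov reconstruction \\ from the Matsui spectrum alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ito and Matsui proved that a quasi-projective variety $X$ is an open ringed subspace of the Matsui spectrum $\spec_\tri\perf X$. They deduced the Bondal--Orlov theorem by locating this subspace with the Serre functor. We prove a converse to their openness theorem for smooth projective varieties in characteristic zero: every open subvariety of the spectrum has dimension at most $\dim X$, and if $-K_X$ is big, then those of maximal dimension all meet $X$. As an application, a smooth Fano variety can be reconstructed from the ringed space $\spec_\tri\perf X$, without the category and without the Serre functor.

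We then replace the center of a triangulated category by the non-positive Hochschild cohomology in the definition of the structure sheaf. The resulting graded ringed space determines $X$ among all smooth projective varieties whenever $K_X$ is ample or anti-ample, and determines it up to $K$-equivalence whenever $K_X$ or $-K_X$ is big.
\end{abstract}

\tableofcontents

\section{Introduction}
We strengthen the Fano case of the reconstruction theorem of Bondal and Orlov \cite{BO} as follows. The base field $k$ is algebraically closed of characteristic zero, and all ringed spaces are over $k$.

\begin{theorem}\label{A}
Let $X$ be a smooth Fano variety.
\begin{enumerate}
\item The variety $X$ can be reconstructed from the ringed space $\spec_\tri\perf X$.
\item Let $Y$ be a smooth projective variety with $\spec_\tri\perf Y\cong\spec_\tri\perf X$. Then $X$ and $Y$ are isomorphic in codimension one. They are isomorphic if $-K_Y$ is nef, or if $X$ has no small extremal contraction (for instance, if $\rho(X)=1$ or $\dim X\le3$).
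\end{enumerate}
\end{theorem}

Here $\spec_\tri\perf X$ is the \textbf{Matsui spectrum}, whose points are the prime thick subcategories of $\perf X$. The closest earlier results are these.
\begin{itemize}
\item Matsui \cite{Mat} computed this ringed space for quasi-affine schemes, for $\mathbb P^1$ and for elliptic curves. In these cases the variety can be read off from the answer.
\item Ito and Matsui \cite[Theorem 3.2]{IM} showed that a quasi-projective variety is an open ringed subspace of its Matsui spectrum. Matsukawa extended the openness to noetherian schemes (\cite{Mtk}; see also \cite[\S2]{Ito}).
\item If $X$ is projective and Gorenstein with $\pm K_X$ ample, then this subspace is the fixed locus of the Serre functor \cite{HO}. This gives the proof in \cite{IM} of the theorems of Bondal--Orlov and Ballard \cite{Bal}. The ampleness assumption was later weakened in \cite{Ito,IO1,IO2}.
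\end{itemize}
The results in the last item start from the category $\perf X$ and use its Serre functor. An isomorphism of spectra comes with no functor, and is not known in advance to respect the action of the Serre functor. We therefore have to recognize $X$ among the open subspaces of its spectrum. The key is the following converse to the openness theorem.

\begin{theorem}[Theorems \ref{generic} and \ref{unique}]\label{B}
Let $X$ be a smooth projective variety of dimension $n$, and let $V\subset\spec_\tri\perf X$ be an open ringed subspace which is a variety, with generic point $\cP$.
\begin{enumerate}
\item We have $\dim V\le n$. In particular, the spectrum determines $n$.
\item If $\dim V=n$, then $(\perf X)/\cP$ is, up to direct summands, the category of perfect complexes over a division algebra which is finite over a function field of transcendence degree $n$.
\item If $\dim V=n$, and either $-K_X$ is big or the canonical map of $X$ is generically finite, then $V$ meets $X$.
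\end{enumerate}
\end{theorem}

Part (iii) can fail when $K_X$ is merely ample (Example \ref{ex}). To treat all canonically polarized varieties, we use the dg enhancement of $\perf X$ to define the structure sheaf. Matsukawa \cite{Mtk} replaced the center by the Hochschild cohomology $\HH^0$; we denote his ringed space by $\spec^0\perf X$. Using $\HH^{\le0}$ instead gives a graded ringed space $\spec^\dg\perf X$. All three spectra have the same underlying space.

\begin{theorem}\label{C}
Let $X$ and $Y$ be smooth projective varieties.
\begin{enumerate}
\item Suppose that $\spec^\dg\perf X\cong\spec^\dg\perf Y$. If $K_X$ or $-K_X$ is big, then $X$ and $Y$ are $K$-equivalent. If $K_X$ or $-K_X$ is ample, then $X\cong Y$.
\item If $X$ is Fano and $\spec^0\perf X\cong\spec^0\perf Y$, then $X\cong Y$.
\end{enumerate}
\end{theorem}

A derived equivalence is a Fourier--Mukai functor, so it induces isomorphisms of all three spectra. Hence part (i) contains the Bondal--Orlov theorem for smooth projective varieties over $k$, as well as Kawamata's theorem on $K$-equivalence \cite[Theorem 2.3]{Kaw}. Unlike \cite{IM}, we do not treat singular varieties or positive characteristic. We also do not know whether Theorem \ref{C} (i) holds for Matsui's original structure sheaf (Question \ref{q}).

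Several of our tools are borrowed. Bounding dimensions by ghost maps goes back to Rouquier \cite{Rou}, and Lemma \ref{ghost} is a variant of the vanishing with which Olander \cite{Ola} showed that fully faithful functors cannot lower the dimension. We combine it with local cohomology as in \cite{BIK}, the telescope argument of Bass \cite{Bas}, and ideas from the theory of locally finite triangulated categories \cite{Kra}. Comparing canonical divisors on the support of a kernel is Kawamata's method \cite{Kaw}.

\section{Preliminaries}

\begin{notation}
Throughout, $X$ is a smooth projective variety of dimension $n\ge1$, with canonical bundle $\omega$ and a very ample bundle $\sO(1)$. We put $\T=\perf X$, with its standard dg enhancement. It has a classical generator, and it is \textbf{smooth}: the diagonal bimodule is perfect over $\T^e=\T^{op}\otimes_k\T$.

For a thick subcategory $\cQ$, let $\T_\cQ$ be the idempotent completion of the dg quotient $\T/\cQ$. We write $q:\T\to\T_\cQ$ for the quotient functor, often omit it, and write $\Hom_\cQ$ for morphisms in $\T_\cQ$. The restriction functor
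\[
q_*:\D(\T_\cQ)\to\D(\T)=\D_{qc}(X)
\]
on derived categories of dg modules is fully faithful. It remains so after tensoring with a dg category over $k$. The diagonal bimodule of $\T_\cQ$ is induced from that of $\T$, so $\T_\cQ$ is smooth.

We recover cohomology sheaves by Deligne's formula: for $N\in\D_{qc}(X)$ and $f\in H^0(\sO(1))$,
\begin{equation}\label{deligne}
\sH^*(N)(X_f)=\varinjlim_i\Hom^*(\sO(-i),N).
\end{equation}
For birational smooth projective varieties, $K_X\ge K_Y$ means that the difference of the pull-backs of compatible canonical divisors to a common resolution is effective. Equality is called \textbf{$K$-equivalence}.
\end{notation}

\begin{definition}
A thick subcategory $\cQ\subsetneq\T$ is \textbf{prime} if there is a smallest thick subcategory strictly containing it. The primes form a space $\spc_\tri\T$ with basic open sets $U(G)=\{\cQ\mid G\in\cQ\}$ for $G\in\T$. For $U$ open, put $\T(U)=\T_{\bigcap_{\cQ\in U}\cQ}$. We consider the sheaves associated with three presheaves.
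\begin{enumerate}
\item For $\spec_\tri\T$, take the center $Z(\T(U))$ of the triangulated category, modulo the elements which are nilpotent on each object \cite{Mat}.
\item For $\spec^0\T$, take $\HH^0(\T(U))$ \cite{Mtk}.
\item For $\spec^\dg\T$, take the graded ring $\HH^{\le0}(\T(U))$.
\end{enumerate}
An \textbf{open subvariety} of one of these spectra is an open ringed subspace which is a variety. In case (iii) we require the sheaf to be concentrated in degree $0$ on it, so it is also an open subvariety of $\spec^0\T$.
\end{definition}

By Zorn's lemma every thick subcategory is an intersection of primes, so $\T(U(G))=\T_{\langle G\rangle}$. The generizations of a prime are the primes containing it. Hence the generic point of an open subvariety is a maximal proper thick subcategory. Since $\T$ is smooth and $\HH^*(\T_\cQ)=\Hom^*_{\T^e}(\T,\T_\cQ)$, the stalk of $\spec^\dg\T$ at $\cQ$ is $\HH^{\le0}(\T_\cQ)$.

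\begin{theorem}[\cite{Mat,IM}]\label{open}
Sending $x$ to $\{M\mid M_x=0\}$ identifies $X$ with an open subvariety of $\spec_\tri\T$, on which functions act by multiplication. For a quasi-affine variety, the corresponding map is bijective.
\end{theorem}

As $\HH^{\le0}(R)=R$ for a commutative algebra $R$, the variety $X$ is also an open subvariety of the other two spectra. We write $\eta$ for its generic point, so that $\T_\eta=\perf k(X)$. An open subvariety meets $X$ if and only if its generic point is $\eta$.

In Sections 2--5, germs and open subvarieties may be taken in either $\spec_\tri\T$ or $\spec^0\T$.

\begin{lemma}\label{nak}
Let $\cQ$ be a prime, and let $C_\cQ$ generate the smallest nonzero thick subcategory of $\T_\cQ$. Let $f$ be a germ at $\cQ$, acting on $\T_\cQ$ through a chosen representative.
\begin{enumerate}
\item A morphism in $\T_\cQ$ which is inverted by $\Hom^*_\cQ(C_\cQ,-)$ is invertible.
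\item If $f$ is a unit, it acts invertibly. Otherwise it is nilpotent on $C_\cQ$, and $1-fa$ is invertible for every endomorphism $a$ in $\T_\cQ$.
\end{enumerate}
\end{lemma}
\begin{proof}
A nonzero object builds $C_\cQ$, so it is not right orthogonal to $C_\cQ$. This gives (i). The first claim of (ii) is clear. Suppose that $f$ is invertible on $C_\cQ$. By (i) it is invertible on a generator of $\T$ in $\T_\cQ$, hence on a neighborhood of $\cQ$, and so $f$ is a unit. Thus for a non-unit $f$ the cone of $f$ on $C_\cQ$ is nonzero, and builds $C_\cQ$. Now $f^2$ kills this cone, and the objects on which $f$ is nilpotent form a thick subcategory. The last claim follows from (i).
\end{proof}

A morphism of dg modules is a \textbf{ghost} if it is zero on cohomology.

\begin{lemma}\label{gamma}
Let $\mathcal A$ be a small dg category, let $B$ be a commutative noetherian ring acting centrally on the graded category $H^*\mathcal A$, and let $x=(x_1,\dots,x_d)$ be a regular sequence in $B$. Call a dg module \textbf{torsion} if each $x_i$ is locally nilpotent on its cohomology. The inclusion of the torsion modules in $\D(\mathcal A)$ has a right adjoint $\Gamma$. If $H^*N$ is flat over $B$, then $\Gamma N\to N$ is a composite of $d$ ghosts, and naturally
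\[
H^{*+d}(\Gamma N)=H^*N\otimes_BH^d_x(B).
\]
The annihilator of $x$ in this module is $H^*N/xH^*N$, embedded by $h\mapsto h/(x_1\cdots x_d)$.
\end{lemma}
\begin{proof}
The cones of $x_i$ on representable modules are compact, so they define a triangle $\Gamma_iN\to N\to L_iN$ of functors preserving direct sums. The local objects are those on whose cohomology $x_i$ is bijective. For $N$ representable, $L_iN$ is the telescope of $x_i$. Therefore $H^*L_iN=(H^*N)[x_i^{-1}]$ for representable $N$, and hence for all $N$. It follows that $\Gamma=\Gamma_d\cdots\Gamma_1$ is the required adjoint.

Let $H^*N$ be flat. By induction, $N_j=\Gamma_j\cdots\Gamma_1N$ has cohomology $H^*N\otimes_BH^j_{(x_1,\dots,x_j)}(B)[-j]$. As $x_{j+1}$ is injective on this module, $N_{j+1}\to N_j$ is a ghost. The last assertion holds for $B$, and then for $H^*N$ by flatness.
\end{proof}

\begin{lemma}\label{tor}
Let $R$ be a principal ideal domain. Let $W\to V$ and $W'\to V'$ be morphisms in $\D(R)$ to graded vector spaces over the fraction field, with images $\Lambda$ and $\Lambda'$ on cohomology. Then the image of $H^*(W'\lt_RW)$ in $V'\otimes_RV$ is $\Lambda'\otimes_R\Lambda$.
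\end{lemma}
\begin{proof}
Complexes over $R$ are sums of their shifted cohomology modules, and $V,V'$ are injective. So the two morphisms factor through the flat graded modules $\Lambda$ and $\Lambda'$.
\end{proof}

\section{Generic points of maximal dimension}

Let $\cP\subsetneq\T$ be a thick subcategory, and suppose that we are given a $k$-algebra homomorphism
\[
K_0=k(t_1,\dots,t_d)\to Z(\T_\cP).
\]
By Lemma \ref{nak} (ii), this is the case when $\cP$ is the generic point of an open subvariety of dimension $d$: choose representatives of a transcendence basis of the stalk.

In this section, $F$ denotes either a field extension $F_0$ of $K_0$, or a graded field $F_0[s^{\pm1}]$ with $s$ of positive even degree.

\begin{lemma}\label{ghost}
A composite of $n+1$ ghosts in $\D(\T_\cP\otimes_kF)$ is zero.
\end{lemma}
\begin{proof}
Use $q_*$ to pass to quasi-coherent dg modules over $\sO_X\otimes_kF$. By \eqref{deligne}, ghosts are zero on cohomology sheaves. Graded quasi-coherent $\sO_X\otimes F$-modules are families of quasi-coherent sheaves on the regular scheme $X_{F_0}$, so they have injective dimension at most $n$. An injective one $I$, with zero differential, satisfies $\Hom(N,I)=\Hom(\sH^*N,I)$.

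We claim that if $\sH^*N$ has injective dimension at most $m$, then a composite of $m+1$ maps which are zero on cohomology sheaves, and which ends at $N$, vanishes. For $m=0$ this is the formula above. Otherwise choose $N\to I$ injective on cohomology sheaves. The last map factors through the fiber of $N\to I$, to which the induction hypothesis applies.
\end{proof}

\begin{lemma}\label{chain}
We have $d\le n$. Suppose that $d=n$, and let $M_0\to M_1\to\cdots$ be homogeneous morphisms in the graded category $H^*(\T_\cP)\otimes_{K_0}F$, with composites $f_i:M_0\to M_i$. Then $f_i$ factors through $f_{i+1}$ for $i\gg0$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{gamma} to $\mathcal A=\T_\cP\otimes_kF$, to $B=K_0\otimes_kF_0$, and to $x_i=t_i\otimes1-1\otimes t_i$. Note that $H^*\mathcal A$ is free over $B$, and that $H^*\mathcal A/x=H^*(\T_\cP)\otimes_{K_0}F$. For a nonzero representable module $N$ we have $\Gamma N\ne0$, so $\Gamma N\to N$ is a nonzero composite of $d$ ghosts. Thus $d\le n$.

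Now let $d=n$. Shift the $M_i$ so that the morphisms have degree $0$, and lift these to $H^0\mathcal A$. Put $N=\bigoplus M_i\in\D(\mathcal A)$ and $g=1-\mathrm{shift}:N\to N$. The map $\Gamma g$ is injective on cohomology, so its fiber $Z\to\Gamma N$ is a ghost. By Lemma \ref{ghost}, the composite $Z\to\Gamma N\to N$ vanishes. Since $Z$ is torsion, $Z\to\Gamma N$ vanishes too, and $\Gamma g$ is a split monomorphism.

Take cohomology and then the annihilator of $x$. We obtain a retraction $\rho$ of $1-\mathrm{shift}$ on the module $\bigoplus M_i$ over $H^*\mathcal A/x$. If $e_i$ is the inclusion of $M_i$, then
\[
\rho e_0-\rho e_{i+1}f_{i+1}=\sum_{j\le i}e_jf_j .
\]
For $i\gg0$ the $i$-th component of $\rho e_0$ is zero, and comparing $i$-th components proves the claim.
\end{proof}

\begin{lemma}\label{finite}
Suppose that $d=n$. Then the representable functors on the triangulated category $\T_\cP$ have finite length, each $\Hom^*_\cP(M,N)$ has finite total dimension over $K_0$, and there are only finitely many indecomposable objects up to shift.
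\end{lemma}
\begin{proof}
By Lemma \ref{chain} with $F=K_0$, the finitely generated subfunctors of $\Hom(M,-)$ satisfy the descending chain condition. Applying this to $\T_\cP^{op}\simeq\T_{\cP^\vee}$ gives the same for $\Hom(-,M)$. For a triangle $M''\to M\to M'$, the images of $\Hom(-,M'')$ and of $\Hom(M',-)$ are annihilators of each other under composition. Hence the finitely generated subfunctors of $\Hom(-,M)$ also satisfy the ascending chain condition, and $\Hom(-,M)$ has finite length.

Consequently $\T_\cP$ is Krull--Schmidt, only finitely many indecomposables $C$ have $\Hom(C,M)\ne0$, and each $\Hom(C,M)$ has finite length over $\End C$. Since $\T_\cP$ has a generator, it remains to prove the following two claims for an indecomposable $C$.

\emph{The residue division ring $D_C$ of $\End C$ is finite over $K_0$.} Let $F\supset K_0$ be an algebraically closed field of cardinality greater than that of $D_C$. By Lemma \ref{chain}, the ring $D_C\otimes_{K_0}F$ has the descending chain condition on principal left ideals. By \cite[Theorem P]{Bas}, it is semisimple artinian modulo its Jacobson radical. Let $Z$ be the center of $D_C$. Distinct $K_0$-embeddings $Z\to F$ give distinct simple quotients $D_C\otimes_ZF$. So there are finitely many embeddings, and $Z/K_0$ is finite. Moreover $D_C\otimes_ZF$ is artinian. It is thus a matrix ring over a division $F$-algebra of dimension less than $|F|$, which must be $F$ itself.

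\emph{The shifts of $C$ are pairwise non-isomorphic.} Otherwise $\End^*C$ has a unit $u$ of positive even degree. Take $F=K_0[s^{\pm1}]$ with $\deg s=\deg u$. Lemma \ref{chain} gives $(u-s)^i=h(u-s)^{i+1}$ in $(\End^*C)[s^{\pm1}]$. Both coefficients of $u-s$ are units, so it is neither a zero divisor nor left invertible. This is a contradiction.
\end{proof}

\begin{theorem}\label{generic}
An open subvariety has dimension at most $n$. If it has dimension $n$ and generic point $\cP$, then $\T_\cP\simeq\perf D$ as dg categories, where $D$ is a division algebra of finite dimension over $K_0$.
\end{theorem}
\begin{proof}
The bound is Lemma \ref{chain}. Suppose that $d=n$. Let $G$ generate $\T_\cP$, and let $\cU$ be the closure of $G$ under $[1]$, extensions and summands. By Lemma \ref{finite}, every object has left and right $\cU$-approximations. By Wakamatsu's lemma \cite[Proposition 2.3]{IY} and its dual, every object $M$ therefore fits into triangles
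\[
U\to M\to M',\qquad M''\to M\to U'
\]
with $U,U'\in\cU$ and $\Hom(\cU,M')=0=\Hom(M'',\cU)$. The first triangle shows that $\cU$ is the non-positive part of a t-structure. It is bounded, because $G$ is a generator and $\Hom^*(G,M)$ is finite-dimensional. Objects of the heart have finite length, since distinct subobjects of $M$ give distinct subfunctors of $\Hom(-,M)$.

Let $\Sigma$ be a simple object of the heart. As $\cP$ is maximal, $\Sigma$ generates $\T_\cP$, and so it is the only simple object. Let $e\ge0$ be the top degree of $\End^*\Sigma$. A nonzero object $H$ of the heart has $\Hom^j(H,\Sigma)=0$ for $j>e$. As $H$ contains $\Sigma$, it also has $\Hom^e(H,\Sigma)\ne0$.

The second triangle, applied to $\Sigma[-1]$ and shifted back, gives $\Pi\to\Sigma\to U'[1]$ with $0\ne\Pi\in\cU$ and $\Hom^j(\Pi,\Sigma)=0$ for $j>0$. Let $-m\le0$ be the lowest degree in which $\Pi$ has cohomology. By truncation, $\Hom^{m+e}(\Pi,\Sigma)$ surjects onto $\Hom^e(H^{-m}\Pi,\Sigma)\ne0$. Hence $e=0$. Thus $\REnd\Sigma$ is quasi-isomorphic to the division algebra $D=\End\Sigma$.
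\end{proof}

\section{Uniqueness of the generic point}

Let $\cP$ and $D$ be as in Theorem \ref{generic}. Let $K$ be the center of $D$, and from now on let $F$ be an algebraic closure of $K$.

\begin{construction}\label{point}
Regard the simple $D\otimes_KF$-module $V$ as a $D\otimes_kF$-module, and put
\[
E=q_*V\in\D_{qc}(X_F).
\]
For $M\in\T$, the space $\Hom^*(M_F,E)=\Hom^*_D(qM,V)$ is finite-dimensional over $F$. As $X$ is smooth and proper, $E$ is therefore perfect. Moreover
\begin{equation}\label{kernel}
\cP=\{M\in\T\mid\Hom^*(M_F,E)=0\}.
\end{equation}
The completion of $D\otimes_kF$ at the annihilator of $V$ is a matrix algebra over $F[[x_1,\dots,x_n]]$, where $x_i=t_i\otimes1-1\otimes t_i$. Since $q_*$ is fully faithful, $\Ext^*(E,E)=\Ext^*(V,V)$ is an exterior algebra on $n$ generators of degree one.

Extend $\partial_i=\partial/\partial t_i$ to $F$. Let $F_i=F[\varepsilon]/\varepsilon^2$ be the $F$-bimodule whose right action is twisted by $a\mapsto a+\partial_i(a)\varepsilon$. Tensoring over $F$ with $0\to F\to F_i\to F\to0$ gives a class $\kappa_i(N):N\to N[1]$ for every complex $N$ over $D\otimes_kF$, or on a variety obtained by base change from $k$. These classes commute with $q_*$ and with push-forward along morphisms defined over $k$. Put $\kappa=\kappa_1\cdots\kappa_n$.

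The element $x_j$ acts on $V\otimes_FF_i$ as $-\delta_{ij}\varepsilon$. So the $\kappa_i(V)$ form a basis of $\Ext^1(V,V)$, and $\kappa(E)$ spans $\Ext^n(E,E)$. By Serre duality, $\Hom(E,E\otimes\omega)$ is spanned by a single morphism $\theta$, and the trace of $\theta\circ\kappa(E)$ in $H^n(X_F,\omega)$ is nonzero.
\end{construction}

\begin{prop}\label{nonnil}
For every dense open set $U\subset X$, the morphism $\theta$ is not nilpotent on $\sH^*(E)|_{U_F}$.
\end{prop}
\begin{proof}
For a perfect complex $N$ on $X_F$ and $\varphi:N\to N\otimes\omega$, put $I(N,\varphi)=\operatorname{Tr}(\varphi\circ\kappa(N))$. We show that $I(N,\varphi)=0$ whenever $\varphi$ is nilpotent on $\sH^*(N)|_{U_F}$.

The trace of a morphism in the filtered derived category is the sum of the traces on the graded pieces \cite[V.3.7.7]{Ill}. Since $\kappa$ is defined by exact sequences of exact functors, it lifts to the filtered derived category. Thus $I$ is additive along finite filtrations preserved by $\varphi$. Using the canonical filtration, we may assume that $N$ is a sheaf. Filtering by the kernels of the powers of $\varphi$, we may assume that $N$ is supported on $Z_F$, where $Z\subset X$ is reduced and closed of dimension less than $n$.

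We prove by induction on $\dim Z$ that $I(N,\varphi)=0$ for every such sheaf and every $\varphi$. Filtering by powers of the ideal of $Z$, we may assume that $N$ is a sheaf on $Z_F$. Let $\nu:\widetilde Z\to Z$ be a resolution over $k$, and let $\widetilde N$ be the underived pull-back of $N$. Then $\kappa(\widetilde N)=0$, as $\Ext^n$ vanishes for sheaves on $\widetilde Z_F$. Hence $I$ vanishes on $R\nu_*\widetilde N$ with its induced morphism. The higher direct images, and the kernel and cokernel of $N\to\nu_*\widetilde N$, are supported on $Z'_F$ for some closed $Z'\subset Z$ of smaller dimension. Additivity and induction finish the proof.
\end{proof}

\begin{lemma}\label{finitesupp}
If $\supp E$ has an isolated point, then $\cP=\eta$.
\end{lemma}
\begin{proof}
The support is connected because $\End E=F$, so it is a single point. By \eqref{kernel}, $\cP$ is the prime attached to the image of this point in $X$. Since $\cP$ is maximal, it is $\eta$.
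\end{proof}

\begin{theorem}\label{unique}
Suppose that $-K_X$ is big, or that the canonical map of $X$ is generically finite. Then every open subvariety of dimension $n$ meets $X$.
\end{theorem}
\begin{proof}
In the first case, Kodaira's lemma gives $0\ne\tau\in H^0(X,\omega^{-m})$, with $m>0$, such that $X_\tau$ is affine. By Proposition \ref{nonnil}, the element $\tau\theta^m\in\End E=F$ is nonzero. Hence $\tau$ is surjective on the cohomology sheaves of $E$. By Nakayama's lemma, the proper set $\supp E$ lies in the affine scheme $(X_\tau)_F$. It is therefore finite.

In the second case, consider $H^0(X_F,\omega)\to\Hom(E,E\otimes\omega)=F\theta$. Its kernel has codimension at most one, and consists of sections vanishing on $\supp E$. Let $U\subset X$ be a dense open set on which the canonical map is defined and quasi-finite. Then $\supp E\cap U_F$ lies in one fiber, so it is finite. It is nonempty by Proposition \ref{nonnil}.

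In both cases Lemma \ref{finitesupp} applies.
\end{proof}

This proves Theorem \ref{B}. The next example is modeled on the spherelike objects of \cite{HKP}.

\begin{example}\label{ex}
Let $X$ be a surface with $K_X$ ample, $p_g=1$ and $H^1(\sO_X)=0$, such as a general complete intersection of two sextics in $\mathbb P(1,2,2,3,3)$. Let $C$ be the canonical curve and put $\cQ=\langle\sO_C\rangle$. Since $H^*(\sO_X)\to H^*(\omega)$ is bijective, we have $\Hom^*(\sO_C,\sO_X)=0$. Hence $\Hom^*_\cQ(M,\sO_X)=\Hom^*(M,\sO_X)$ for $M\in\T$. Also $\Hom^*(q_*qM,\sO_C\otimes\omega)=0$ by Serre duality, and so
\[
\Hom_\cQ(\sO_X,M)^\vee=\Hom(q_*qM,\omega[2])=\Hom_\cQ(M,\sO_X[2]).
\]
Thus $\sO_X$ is spherical in $\T_\cQ$. Its twist \cite{ST} is an autoequivalence of $\T_\cQ$, and acts on the open set $U(\sO_C)\supset X\setminus C$. For $x\notin C$ it sends $k(x)\in\eta$ to a shift of the ideal sheaf of $x$, which is not in $\eta$. The image of $X\setminus C$ is therefore an open surface disjoint from $X$.
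\end{example}

\section{Reconstruction of Fano varieties}

To go beyond the birational class, we compare $\omega$ with the canonical bundle of an open subvariety.

\begin{construction}\label{dual}
For a thick subcategory $\cQ$, define a $\T_\cQ$-bimodule by
\[
\Omega_\cQ(M,M')=\RHom_{\T^e}\bigl(\T,\ \RHom_\cQ(M,-)\otimes_k\RHom_\cQ(-,M')\bigr)[n].
\]
Up to shift, it is the dual of the diagonal bimodule of $\T_\cQ$. There are natural maps $\Omega_\cQ\to\Omega_\cP$ for $\cQ\subset\cP$, and by smoothness each $\Omega_\cQ$ is induced from $\Omega_0$. Duality for the diagonal of $X$ gives $\Omega_0(M,M')=\RHom(M,M'\otimes\omega^{-1})$. We write
\[
c_M\in H^0\Omega_\cQ(M\otimes\omega^{-1},M)
\]
for the image of the identity.

Suppose that we are given $N\in\T_\cQ$ and a dg algebra map $k[z_1,\dots,z_r]\to\REnd_\cQ N$. Restricting bimodules along it and using the Koszul resolution, we get a map of $\T_\cQ$-bimodules
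\begin{equation}\label{b}
b:\Omega_\cQ(M,M')\to\RHom_\cQ(M,N)\lt_{k[z]}\RHom_\cQ(N,M')[n-r].
\end{equation}
It is compatible with enlarging $\cQ$.

Now let $\T_\cP=\perf D$ be as in Theorem \ref{generic}, and put $\omega_K=\Omega^n_{K/k}$. The fundamental local isomorphism \cite[III.7.2]{Har} gives $\RHom_{K\otimes K}(K,K\otimes K)[n]=\omega_K^{-1}$. Under it, the Koszul class of the sequence $z_i\otimes1-1\otimes z_i$ is $(dz_1\wedge\dots\wedge dz_n)^{-1}$, for any transcendence basis $z$ of $K$. The algebra $D$ is separable over $K$, and the dual bases for the reduced trace form identify the central tensors in $D\otimes_KD$ with $D$. Hence
\[
\Omega_\cP(M,M')=\RHom_\cP(M,M')\otimes_K\omega_K^{-1}.
\]
So $\Omega_0\to\Omega_\cP$ amounts to a morphism of dg functors
\[
\Theta:q(-\otimes\omega^{-1})\to q(-)\otimes_K\omega_K^{-1}
\]
with components $c_M$. It is nonzero, since $\Omega_\cP\ne0$ is induced from $\Omega_0$. For $\cP=\eta$ it is the obvious identification.

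Finally, let $z_1,\dots,z_n$ be a transcendence basis of $K$ and put $\sigma=dz_1\wedge\dots\wedge dz_n$. Let $\sum\alpha_i\otimes\beta_i$ be the image of $b(c_M)$ in $\Hom^*_\cP(M\otimes\omega^{-1},N)\otimes_K\Hom^*_\cP(N,M)$. Then, for homogeneous $\alpha\in\Hom^*_\cP(M,N)$,
\begin{equation}\label{coev}
\alpha\circ\sigma\Theta_M=\sum\pm\trd(\alpha\beta_i)\,\alpha_i .
\end{equation}
Here $\trd$ is the alternating sum of the reduced traces on the graded $D$-module $N$. For $N=D$ this restates the identification just made, and in general $N$ is a sum of shifts of $D$.
\end{construction}

\begin{prop}\label{div}
Let $V$ be a smooth open subvariety which meets $X$. Then every $\tau\in H^0(X,\omega^{-m})$ with $m\ge0$ is a regular section of $\omega_V^{-m}$.
\end{prop}
\begin{proof}
Let $\cQ\in V$ be a point of codimension one, with local ring $R\subset K=k(X)$. Choose a uniformizer $\pi$, and elements $t_1,\dots,t_{n-1}\in R$ lifting a transcendence basis of the residue field. Then $\sigma=dt_1\wedge\dots\wedge dt_{n-1}\wedge d\pi$ generates $\omega_V$ at $\cQ$, and we must show that $\tau\sigma^m\in R$.

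We claim that for every line bundle $L$ there is a morphism $L\otimes\omega^{-1}\to L$ in $\T_\cQ$ which becomes multiplication by $\sigma$ in $\T_\eta$. Granting this, a composite $\sO_X\to\omega^{-m}\to\sO_X$ is an endomorphism $a$ in $\T_\cQ$ with generic value $\tau\sigma^m$. If this value is not in $R$, its inverse $f$ is a non-unit of $R$. Then $1-fa$ is invertible by Lemma \ref{nak}, but has generic value $0$, which is absurd.

To prove the claim, put $K_1=k(t_1,\dots,t_{n-1})$. Representatives of $t_i$ and $\pi$ give a central action of the discrete valuation ring $R_1=K_1[\pi]_{(\pi)}$ on the triangulated category $\T_\cQ$. A cocycle representing $\pi$ gives a dg algebra map $k[\pi]\to\REnd_\cQ\sO_X$. So \eqref{b} yields
\[
b:\Omega_\cQ\to\mathcal B_\cQ[n-1],\qquad
\mathcal B_\cQ(M,M')=\RHom_\cQ(M,\sO_X)\lt_{k[\pi]}\RHom_\cQ(\sO_X,M'),
\]
and likewise at $\eta$. The $t_i$ need not lift to the dg level, so we treat them by Lemma \ref{gamma}. We apply it to $\T_\cQ^e$, to $B=K_1\otimes_kK_1$, and to $x_i=t_i\otimes1-1\otimes t_i$ for $i<n$.

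The bimodule $\Omega_\cQ$ is torsion. Indeed, the diagonal bimodule is compact and torsion. By \cite[Lemma 2.2]{Nee}, it lies for each $i$ in the thick subcategory generated by the cones of $x_i$ on representable bimodules. The same is then true of its dual.

Next, $H^*\mathcal B_\cQ$ and $H^*\mathcal B_\eta$ are flat over $B$. By the K\"unneth sequence, it suffices to check this for $\operatorname{Tor}^{k[\pi]}_*(W',W)$, where $W,W'$ are $R_1$-modules. By filtered colimits and direct sums we may take them cyclic. Then each Tor is zero, or $B[\pi]/\pi^j$, or a localization of $B[\pi]$.

Thus $b$ lifts uniquely to $\Gamma\mathcal B_\cQ[n-1]$, and we get a map $H^0\Omega_\cQ\to H^0\mathcal B_\cQ\otimes_BH^{n-1}_x(B)$ compatible with passage to $\eta$. Evaluate it at $(L\otimes\omega^{-1},L)$. Trivialize $L$ at $\eta$, and trivialize $\omega^{-1}$ there by $\sigma^{-1}$. Let $\Lambda',\Lambda\subset K$ be the images of $\Hom_\cQ(L\otimes\omega^{-1},\sO_X)$ and of $\Hom_\cQ(\sO_X,L)$; they are $R$-submodules. By Lemma \ref{tor}, the image of $H^0\mathcal B_\cQ$ in $H_\eta=H^0\mathcal B_\eta=K\otimes_{k[\pi]}K$ is $H=\Lambda'\otimes_{k[\pi]}\Lambda$. The module $H$ is $B$-flat by the previous paragraph. So is $H_\eta/H$, because either $H=0$, or $H_\eta=H[\pi^{-1}]$ and $H/\pi H=\Lambda'/\pi\otimes_k\Lambda/\pi$ is free.

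By the Koszul description in Construction \ref{dual}, the image of $c_L$ in $H_\eta\otimes_BH_x^{n-1}(B)$ is
\[
\pm e/(x_1\cdots x_{n-1}),
\]
where $e\in H_\eta/xH_\eta=K\otimes_{K_1(\pi)}K$ is the idempotent of the diagonal. This element is killed by $x$, and lies in the submodule $H\otimes_BH^{n-1}_x(B)$. Hence $e$ comes from $H/xH$. Applying the multiplication map gives $1\in\Lambda'\Lambda$, which is the claim.
\end{proof}

\begin{lemma}\label{Keq}
If $Y$ is $K$-equivalent to $X$ and $\pm K_X$ is ample, then $Y\cong X$.
\end{lemma}
\begin{proof}
On a common resolution, every curve contracted to $Y$ is $K_X$-trivial, and so is contracted to $X$. Thus $Y\to X$ is a morphism. It is crepant, hence \'etale, hence an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Theorems \ref{open} and \ref{B}, the smooth open subvarieties $V$ of maximal dimension have a common generic point, and $X$ is one of them. By Proposition \ref{div},
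\[
X\cong\operatorname{Proj}\bigoplus_{m\ge0}\ \bigcap_VH^0(V,\omega_V^{-m}),
\]
where the intersection is taken at the generic point. This proves (i).

For (ii), identify the two spectra. By Theorem \ref{B}, the varieties $X$ and $Y$ have the same dimension and the same generic point. Proposition \ref{div}, applied to $X$ and then to $Y$, gives
\begin{equation}\label{anti}
H^0(X,\omega_X^{-m})=H^0(Y,\omega_Y^{-m})\qquad(m\ge0).
\end{equation}
Let $p:W\to X$ and $r:W\to Y$ be a common resolution, and put $\Delta=p^*K_X-r^*K_Y=K_{W/Y}-K_{W/X}$. As $|-mK_X|$ is free for $m\gg0$, \eqref{anti} gives $\Delta\ge0$. So every $p$-exceptional divisor is $r$-exceptional. The support of $p_*\Delta$ consists of the divisors of $X$ which are contracted in $Y$. Hence sections of $-mK_X+p_*\Delta$ are regular on $Y$, and by \eqref{anti} they are sections of $-mK_X$. Ampleness forces $p_*\Delta=0$. Thus $X$ and $Y$ are isomorphic in codimension one.

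If $-K_Y$ is nef, then $\Delta$ is effective, $p$-exceptional and $p$-nef. So $\Delta=0$ by the negativity lemma, and Lemma \ref{Keq} applies. If $X$ has no small extremal contraction, then every movable divisor on $X$ is nef. The ample cone of $Y$ is then an open set of nef classes on $X$, so these classes are ample, and $X\cong Y$.
\end{proof}

\begin{corollary}
Suppose that $K_X$ is ample and that the canonical map is generically finite. Then $X$ can be reconstructed from $\spec_\tri\perf X$. Every smooth projective variety $Y$ with $K_Y$ nef and with the same spectrum is isomorphic to $X$.
\end{corollary}
\begin{proof}
By Theorem \ref{B} the spectrum determines $k(X)$, whose canonical model is $X$. Birational smooth minimal models are $K$-equivalent, so Lemma \ref{Keq} gives the second claim.
\end{proof}

\section{Reconstruction from the dg structure sheaf}

Let $Y\subset\spec^\dg\T$ be a smooth projective open subvariety of dimension $n$, with generic point $\cP$. By Theorem \ref{generic} we have $\T_\cP=\perf D$, and the center $K=\HH^0(\T_\cP)$ of $D$ is $k(Y)$. We now compare canonical bundles at all divisorial valuations of $K$, including those which are exceptional over $Y$.

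\begin{lemma}\label{linear}
The variety $Y$ is covered by affine open sets $V=\spec R=U(G)$, with \'etale coordinates $t_1,\dots,t_n$, such that $\cS=\T_{\langle G\rangle}$ is an $R$-linear dg category. For $y\in V$, the category $\T_y$ is the idempotent completion of $\cS\otimes_RR_y$.
\end{lemma}
\begin{proof}
Take an affine neighborhood $\spec R_0$ of a given point, with \'etale coordinates. As $R_0$ is finitely presented, there is a smaller neighborhood $U(G_0)$ over which its sections lift to a homomorphism $R_0\to\HH^0(\T_{\langle G_0\rangle})$. Choose $r\in R_0$ such that $V=\{r\ne0\}$ is a neighborhood inside $U(G_0)$. Let $G$ be the sum of $G_0$ and the cone of $r$ on a generator of $\T$. Then $U(G)=V$ by Lemma \ref{nak}, and we have a map $R=R_0[r^{-1}]\to\HH^0(\cS)$.

In the same way, for each $f\in R$ the set $V_f$ is basic, and the $\T$-bimodule $\T(V_f)$ is the telescope $\cS[f^{-1}]$. By smoothness its Hochschild cohomology is $\HH^*(\cS)[f^{-1}]$. So the stalk at $y$ is $\HH^{\le0}(\cS)_y$, and hence $R=\HH^{\le0}(\cS)$.

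Thus $R$ is the connective cover of the $E_2$-algebra of Hochschild cochains of $\cS$, and maps to it as an $E_2$-algebra. Such a map is an $R$-linear structure on $\cS$, by the universal property of the center \cite[\S5.3]{Lur}.
\end{proof}

Fix a generator $N$ of $\T$. Let $w$ be a divisorial valuation of $K$, with valuation ring $R_w$ and uniformizer $\pi$. Choose $V$ as above containing its center, and let $A$ be the dg $R$-algebra $\REnd_\cS N$.

\begin{lemma}\label{order}
The image $\Lambda_w$ of $H^*(A\lt_RR_w)$ in $\End^*_\cP N$ is a finite $R_w$-module.
\end{lemma}
\begin{proof}
The subalgebra $\Lambda_w$ spans the central simple $K$-algebra $\End^*_\cP N$. Every $K$-linear endomorphism of this algebra is a sum of maps $a\mapsto uav$. So for each linear form $\ell$ there is an integer $j$ with $\pi^j\ell(\Lambda_w)\cdot1\subset\Lambda_w$. If $\Lambda_w$ is not finite, it therefore contains $\pi^{-1}$. This gives a relation
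\begin{equation}\label{rel}
\pi^j(1-\pi a)=0
\end{equation}
in $H^0(A\lt_RR_w)$. It already holds over a subalgebra $R'=R[g_1/h,\dots,g_l/h]\subset R_w$ containing $\pi$.

We first find a closed point $y\in V$, a discrete valuation ring $\widetilde R$ finite over $R_y$, and an $R$-algebra map $R'\to\widetilde R$ sending $\pi$ to a nonzero non-unit. If $n=1$, take $\widetilde R=R_w$. Let $n\ge2$. Choose an arc $\gamma:R'\to k[[s]]$ with $\gamma(\pi h)\ne0$ and $\gamma(\pi)\in(s)$. Let $y$ be its center in $V$, and translate the coordinates so that they vanish at $y$. Choose polynomials $p_i\in k[s]$ which are congruent to $\gamma(t_i)$ modulo a high power of $s$, and have no common zero except $0$. Put
\[
\widetilde R=R_y\otimes_{k[t]}k[s],\qquad t_i\mapsto p_i .
\]
This ring is finite over $R_y$. It is local, since its closed fiber is $k[s]/(p_1,\dots,p_n)$. Being essentially \'etale over $k[s]$, it is a discrete valuation ring with completion $k[[s]]$. The induced map $R\to k[[s]]$ agrees with $\gamma$ to high order. Hence the $g_i/h$ map into $\widetilde R$, and $\pi$ maps to a nonzero non-unit.

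Since $R_y$ is regular, $\widetilde N=N\lt_R\widetilde R$ is an object of $\T_y$. A power of $\pi$ lies in $\mathfrak m_y\widetilde R$, so $\pi$ is nilpotent on $\Hom^*(C_y,\widetilde N)$ by Lemma \ref{nak} (ii). By Lemma \ref{nak} (i), the endomorphism $1-\pi a$ of $\widetilde N$ is invertible. Now \eqref{rel} shows that $\pi^j$ kills $\Hom^*(N,\widetilde N)=H^*(A\lt_R\widetilde R)$.

Let $z\in V$ be the image of the generic point of $\spec\widetilde R$. It follows that $A\lt_Rk(z)=0$, and so $C_z\lt_{R_z}k(z)=0$. But this object is obtained from $C_z\ne0$ by taking successive cones of the regular parameters at $z$. These act nilpotently, so it is nonzero, a contradiction.
\end{proof}

Let $\sE\in\perf X_K$ represent the functor $M\mapsto\RHom_\cP(M,N)$. For $0\ne\sigma\in\omega_K$, composition with $\sigma\Theta$ defines a morphism
\[
\theta_\sigma:\sE\to\sE\otimes\omega .
\]
The same recipe applied to the simple $D\otimes_KF$-module gives a morphism $E\to E\otimes\omega$. It is nonzero, because $\Theta\ne0$ and $D\otimes_KF$ is a matrix algebra. Over $F$, the pair $(\sE,\theta_\sigma)$ is thus a nonzero sum of shifts of $(E,\theta)$, up to a scalar.

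\begin{prop}\label{lattice}
Let $\sigma$ generate $\omega_Y$ at the center of $w$. There is a coherent sheaf $\sL\subset\sH^*(\sE)$ on $X_{R_w}$ which spans $\sH^*(\sE)$ over $K$ and satisfies $\theta_\sigma\sL\subset\sL\otimes\omega$.
\end{prop}
\begin{proof}
We may take $\sigma=dt_1\wedge\dots\wedge dt_n$. For $M\in\T$, let
\[
\Lambda'(M)\subset\Hom^*_\cP(M,N),\qquad\Lambda(M)\subset\Hom^*_\cP(N,M)
\]
be the images of the cohomology of $\RHom_\cS(M,N)\lt_RR_w$ and of $\RHom_\cS(N,M)\lt_RR_w$. Their composites lie in $\Lambda_w$, whose elements are integral over $R_w$ by Lemma \ref{order}. So the perfect pairing $\trd(\alpha\beta)$ takes values in $R_w$ on $\Lambda'(M)\times\Lambda(M)$.

Apply \eqref{b} in $\cS$ to the map $k[t]\to R\to A$. Pass from the tensor product over $k[t]$ to that over $R$, and extend scalars to $R_w$. By Lemma \ref{tor}, the generic value of $b(c_M)$ lies in $\Lambda'(M\otimes\omega^{-1})\otimes\Lambda(M)$. Then \eqref{coev} gives
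\[
\theta_\sigma\Lambda'(M)\subset\Lambda'(M\otimes\omega^{-1}).
\]
The functor $\RHom_\cS(-,N)\lt_RR_w$ is represented by a quasi-coherent complex on $X_{R_w}$ with generic fiber $\sE$. Let $\sL$ be the image of its cohomology in $\sH^*(\sE)$. By \eqref{deligne} we have $\sL(X_f)=\varinjlim\Lambda'(\sO(-i))$, and similarly for $\sL\otimes\omega$. Hence $\theta_\sigma\sL\subset\sL\otimes\omega$.

It remains to prove coherence. Write $\RHom_\cS(N,M)\lt_RR_w=R\Gamma(M\lt\mathscr F)$ with $\mathscr F\in\D_{qc}(X_{R_w})$. The generic fiber of $\mathscr F$ is perfect. Extending it to the regular scheme $X_{R_w}$ and clearing denominators, we get a perfect complex $\mathscr F_0$ and a map $\mathscr F_0\to\mathscr F$ which is an isomorphism over $K$. Put $\mathscr G=\mathscr F_0^\vee\otimes\omega[n]$. The trace pairing and Serre duality give a natural isomorphism
\[
\Hom^*_\cP(M,N)\cong\Hom^*(M,\mathscr G)\otimes_{R_w}K .
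\]
By duality over $R_w$, the image of $\Hom^*(M,\mathscr G)$ is the lattice dual to the image of $H^*(M\lt\mathscr F_0)$. The latter is contained in $\Lambda(M)$, so the former contains $\Lambda'(M)$. By \eqref{deligne}, $\sL$ embeds in the coherent sheaf $\sH^*(\mathscr G)$ modulo its $\pi$-power torsion.
\end{proof}

\begin{theorem}\label{ineq}
Let $Y\subset\spec^\dg\perf X$ be a smooth projective open subvariety of dimension $n$.
\begin{enumerate}
\item If $Y$ meets $X$, then $K_X\ge K_Y$.
\item If $K_Y$ is big, then $Y$ meets $X$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $U\subset X$ be an affine open set on which $\omega$ has a generator $\sigma_X$, and fix $0\ne\sigma_0\in\omega_K$. Put $\lambda=\theta_{\sigma_0}/\sigma_X\in\End(\sE|_{U_K})$. Let $C$ be the subalgebra generated by $\lambda$ over $\sO(U)\otimes_kK$. It is commutative and finite over that ring, and it acts on the cohomology sheaves with nilpotent kernel. For a divisorial valuation $w$, let $\sigma_w$ generate $\omega_Y$ at its center. By Proposition \ref{lattice},
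\begin{equation}\label{int}
(\sigma_w/\sigma_0)\,\lambda\in C\quad\text{is integral over }\sO(U)\otimes_kR_w .
\end{equation}

For (i), we have $\cP=\eta$, $C=K$ and $\lambda=\sigma_0/\sigma_X$. Given $w$, choose $U$ containing its center on $X$, so that $\sO(U)\subset R_w$. Then \eqref{int} says that $\sigma_w/\sigma_X\in R_w$. Thus the discrepancy of $w$ over $Y$ is at least its discrepancy over $X$.

For (ii), Proposition \ref{nonnil} shows that $\lambda$ is not nilpotent in $C\otimes_{\sO(U)}k(X)$. So $C$ has a minimal prime $\mathfrak p$ whose residue field $L$ contains both $k(X)$ and $K$, and in which $\lambda\ne0$. For $\rho\in H^0(Y,\omega_Y^m)$, put
\[
f_\rho=(\rho/\sigma_0^m)\,\lambda^m\in L .
\]
Let $v$ be the valuation of a prime divisor on a normal projective model of $L$ over $k(X)$. It is divisorial over $k$, so by Abhyankar's inequality its restriction to $K$ is trivial or divisorial. In the first case $v(f_\rho)\ge0$ because $C$ is finite over $\sO(U)\otimes K$. In the second case the same follows from \eqref{int}. Hence $f_\rho$ has no poles, and is algebraic over $k(X)$. So are the ratios $\rho/\rho'=f_\rho/f_{\rho'}$.

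As $K_Y$ is big, these ratios contain a transcendence basis of $K$. Therefore $L$ is algebraic over $k(X)$, and has transcendence degree $n$ over $k$. It follows that $C/\mathfrak p$ is finite over $K$, so $\mathfrak p$ is an isolated point of $\spec C$. Its idempotent splits off a nonzero summand of $\sE|_{U_K}$ with finite support, which is then a summand of $\sE$. Since $\sE_F$ is a sum of shifts of the indecomposable object $E$, the support of $E$ is finite. Lemma \ref{finitesupp} gives $\cP=\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Identify the two spectra. By Theorem \ref{generic} we have $\dim X=\dim Y$.

For (i), the subvarieties $X$ and $Y$ meet. If $-K_X$ is big, this is Theorem \ref{unique}. If $K_X$ is big, it is Theorem \ref{ineq} (ii) with the roles of $X$ and $Y$ exchanged. Theorem \ref{ineq} (i), used in both directions, gives the $K$-equivalence. Lemma \ref{Keq} settles the ample cases.

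For (ii), note that \eqref{anti} holds for $\spec^0$ with the same proof. We work in $\T=\perf Y$. Let $x\in X$ correspond to the prime $\cQ\subset\T$. Choose \'etale coordinates $t_i\in\sO_{X,x}=\HH^0(\T_\cQ)$ and put $\sigma=dt_1\wedge\dots\wedge dt_n$.

There is a dg algebra map $k[t_1,\dots,t_n]\to\REnd_\cQ\sO_Y$ inducing the central action. Indeed, suppose that $\sO_Y$ has been made a module over $\T_\cQ\otimes k[t_1,\dots,t_{j-1}]$. The Hochschild class $t_j$ gives an endomorphism of this module, and $k[t_j]$ is a free algebra, so the structure extends to one more variable. Following \eqref{b} by composition, we obtain a bimodule map $\Omega_\cQ\to\T_\cQ$. This gives a morphism of dg functors $\vartheta:q(-\otimes\omega_Y^{-1})\to q$ with generic value $\pm\sigma$.

Choose $m>0$ and $\tau\in H^0(X,\omega_X^{-m})=H^0(Y,\omega_Y^{-m})$ not vanishing at $x$. The endomorphism $\vartheta^m\circ\tau$ of $q$ is an element of $\HH^0(\T_\cQ)=\sO_{X,x}$. Its generic value is $\pm\tau\sigma^m$, so it is a unit. By naturality, the opposite composite at $M$ is the same unit acting on $M\otimes\omega_Y^{-m}$. Hence $\tau$ is invertible in $\T_\cQ$. So $\cQ$ contains all complexes supported on $\{\tau=0\}$, and comes from a prime of $\perf Y_\tau$.

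By \eqref{anti}, the birational map $Y\dashrightarrow X$ restricts to a morphism from $Y_\tau$ to the affine variety $X_\tau$. It preserves the nowhere vanishing form $\tau^{-1}$, so it is \'etale, and hence an open immersion. Thus $Y_\tau$ is quasi-affine, and $\cQ\in Y_\tau$ by Theorem \ref{open}. We have shown that $X$ is an open subvariety of $Y$. As $X$ is proper, $X=Y$.
\end{proof}

The dg structure sheaf was needed to let several local coordinates act coherently at the same time. Proposition \ref{div} avoids this, but only at points of codimension one. We therefore leave the following open.

\begin{question}\label{q}
Let $X$ and $Y$ be smooth projective varieties with $\spec_\tri\perf X\cong\spec_\tri\perf Y$, and suppose that $K_X$ or $-K_X$ is ample. Is $X\cong Y$, with no further hypothesis?
\end{question}

\end{document}
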